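# Finite gauge transformations in the real triad formulation of general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pons, Salisbury, and Shepley constructed the canonical generators of infinitesimal projectable diffeomorphisms and triad rotations. We prove that these generators produce the finite gauge transformations of spatially compact vacuum gravity exactly. On a compact time interval, two smooth solutions are related by a finite product of exponentials with field-independent descriptors if and only if they differ by a change of slicing, spatial coordinates, and triad that is connected to the identity. For nearby solutions the number of factors has a universal bound. A single perpendicular flow does not reach every nearby slice, because of a resonant Dirichlet problem for the wave equation. We remove the resonances with a redshift produced by tilted intermediate slices.

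## I. Introduction

The Hamiltonian version of general relativity expresses general covariance through generators, and a generator describes a symmetry only to first order. For a finite-dimensional Lie group nothing is lost, since every element connected to the identity is a product of exponentials. For gravity this cannot be taken for granted. The generators do not close with structure constants, and finding a descriptor whose flow reaches a prescribed hypersurface is an ill-posed boundary value problem.

Bergmann and Komar [1] recognized that the transformations realized in phase space have metric-dependent descriptors. Teitelboim [2] identified the constraint algebra with that of hypersurface deformations, and Lee and Wald [3] related the constraints to local Lagrangian symmetries. Pons, Salisbury, and Shepley derived the metric dependence from Legendre projectability [4]. In [5] they constructed the generators for real triads, on a phase space containing all the gauge variables. Flinckman and Blixt [6] have recently treated the full vielbein.

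These results are infinitesimal, as is the matching of diffeomorphisms with elements of the Bergmann–Komar group in [7]. Blohmann, Fernandes, and Weinstein [8] organized finite deformations into a groupoid, but did not show that constraint flows generate it. Thiemann [9] exponentiated the constraints of the $U(1)^3$ model, which are linear in the momenta.

Our contribution is the finite version of the main result of [5]. We show that the orbits of products of exponentials of its generators are precisely the connected gauge orbits. One can trivially follow a path of slices if the descriptor may change continuously along the path, and piecewise constant descriptors then give approximations. Here finitely many fixed smooth descriptors reach the target exactly. To our knowledge this has not been shown before, in either triad or metric variables.

Several ingredients are known. The relation between densitized normal motions and harmonic time functions was studied by Bordemann and Hoppe [10], and the hyperbolic system of Section III is that of Anderson and York [11]. Resonances in the Dirichlet problem for waves are classical [12]; see also [13]. Shrinking high derivatives by a rescaling is the idea behind the Mather–Epstein perfectness theorems [14]. We also use Klainerman's vector fields [15], the Nash–Moser theorem [16], and a factorization of spatial diffeomorphisms [17]. The new ingredient is the mirror construction of Sections IV and V.

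In Section II we recall the generators, and in Section III we exponentiate them. Section IV reduces the motion of a slice to a chain of wave equations. Section V contains the estimate that makes this chain controllable. We assemble the finite transformations in Section VI and discuss the scope of the result in Section VII.

## II. The triad phase space

Space is a closed, connected, orientable three-manifold $\Sigma$, and the coordinate time $t$ ranges over a compact interval $I$. All fields are smooth. We write $q_{ab}$ for the spatial metric and $q$ for its determinant.

The variables of [5] are the densitized triad $\sqrt q\,T^a_i$, the extrinsic curvature $K^i_a$, the gauge variables
$$N^A=(\underline N,\;N^a,\;-\Omega^i_0),\qquad \underline N=N/\sqrt q,$$
and their momenta $P_A$. Let $\mathcal H_A$ be the scalar, vector, and rotation constraints, with structure functions $\mathcal C^C_{AB}$. The generators are
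$$G[\xi]=P_A\dot\xi^A+\big(\mathcal H_A+P_CN^B\mathcal C^C_{AB}\big)\xi^A, \tag{2.1}$$
with spatial integrations understood. We denote the perpendicular, spatial, and rotation generators by $G_S[\nu]$, $G_V[\beta]$, and $G_R[\lambda]$. The descriptor $\nu$ is a density of weight $-1$. All descriptors are fields on $I\times\Sigma$ that do not depend on the canonical variables.

A *trajectory* is a solution of the canonical equations and all the constraints on $I\times\Sigma$, with nondegenerate triad. The lapse is a free canonical variable and we impose no sign on it. An *exponential* of $G$ is the end point of a smooth family of trajectories, $0\le\sigma\le1$, obeying Hamilton's equations for $G$.

Let $(M,g)$ be a maximal globally hyperbolic vacuum development of data on $\Sigma$ [18]. A *framed slice* $F=(X,T)$ is a spacelike embedding $X:\Sigma\to M$ together with an orthonormal triad of the induced metric. Its image is a Cauchy surface [19]. Let $n$ be the future unit normal and $\mathcal F$ the Fréchet manifold of framed slices. There are three motions on $\mathcal F$.

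- The perpendicular motion is
$$\partial_\sigma X=\mathcal N n,\qquad \partial_\sigma T^a_i=-\mathcal N K^a{}_bT^b_i,\qquad \mathcal N=\nu\sqrt q . \tag{2.2}$$
- The spatial motion replaces $X$ by $X\circ\exp(\sigma\beta)$ and transports the triad in parallel with respect to $q_{ab}$.
- The rotation turns the triad with generator $\lambda$.

A smooth family $F_t$ induces a trajectory, in which the $N^A$ are the components of $\partial_tF_t$ along these three motions. Every trajectory with $N>0$ arises in this way.

The main result of [5] is that, on trajectories, $G_S$, $G_V$, and $G_R$ generate the variations obtained by applying the three motions to every $F_t$. For $G_S$ these are
$$\begin{aligned}
\partial_\sigma q_{ab}&=2\mathcal NK_{ab},\\
\partial_\sigma K_{ab}&=D_aD_b\mathcal N-\mathcal N\big({}^3\!R_{ab}+KK_{ab}-2K_{ac}K^c{}_b\big),\\
\partial_\sigma\underline N&=\dot\nu+\nu\,\partial_aN^a-N^a\partial_a\nu,\\
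\partial_\sigma N^a&=q\,q^{ab}\big(\nu\,\partial_b\underline N-\underline N\,\partial_b\nu\big),
\end{aligned}\tag{2.3}$$
together with the triad equation in (2.2) and an equation for $\Omega^i_0$ whose right side does not contain $\Omega^i_0$.

## III. Exponentiation of the generators

We use Hamilton's terminology [16]. A continuous map is *tame* if locally $\|\Phi(p)\|_s\le C_s(1+\|p\|_{s+d})$ for all $s$, with a fixed $d$. It is *smooth tame* if it is smooth and all its derivatives are tame. Differential operators, compositions, finite-dimensional implicit functions, and the solution operators of linear wave and symmetric hyperbolic Cauchy problems are smooth tame. We need two further facts.

**(H1)** If a smooth tame family of linear maps has a tame family of inverses, the inverses are smooth tame ([16], Theorem II.3.1.1).

**(H2)** If the derivative of a smooth tame map has a smooth tame family of inverses, or of right inverses, throughout a neighborhood of a point, then the map has a smooth tame local inverse, respectively right inverse, through that point ([16], Theorems III.1.1.1 and III.1.1.3).

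**Lemma 1.** *(a) The pairs $(F,\nu)$ for which (2.2) has a solution on $0\le\sigma\le1$ form an open set containing every $(F,0)$. The solution is unique and is a smooth tame function of $(F,\nu)$. No sign condition on $\nu$ is needed.*

*(b) Starting from the trajectory of a family $F_t$, an exponential of $G_S$, $G_V$, or $G_R$ exists exactly when the corresponding motion exists for every $F_t$. It is then unique, and it is the trajectory of the moved family.*

*Proof.* (a) Linearize the first equation of (2.2) about any family of spacelike embeddings, writing $\delta X=\varphi n+v^a\partial_aX$. Let $\simeq$ denote equality of principal parts. Then
$$\partial_\sigma\varphi\simeq\mathcal N\,\partial_av^a,\qquad \partial_\sigma v^a\simeq\mathcal N q^{ab}\partial_b\varphi .$$
The positive form $\varphi^2+q_{ab}v^av^b$ symmetrizes this system for either sign of $\mathcal N$.

Trivialize $TM$ and apply (H2) to
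$$(X,\nu)\mapsto\big(\partial_\sigma X-\nu\sqrt q\,n,\;X|_{\sigma=0},\;\nu\big).$$
This gives openness and smooth tame dependence. Local injectivity, applied on short rescaled $\sigma$ intervals, gives uniqueness. The triad then obeys an ordinary differential equation.

(b) A motion induces an exponential by the result quoted in Section II. For $G_V$ and $G_R$ the motions always exist. Their Hamilton equations reduce to transport equations and ordinary differential equations, so uniqueness is immediate.

For $G_S$, use a fixed background connection $\partial$ and set, as in [11],
$$\Gamma_b=q^{cd}(\partial_cq_{db}-\partial_bq_{cd}),\qquad B_{cab}=\tfrac12\partial_cq_{ab}-q_{c(a}\Gamma_{b)} .$$
Equations (2.3) give $\partial_\sigma\Gamma_b\simeq2\mathcal Nq^{cd}(\partial_cK_{db}-\partial_bK_{cd})$, which is of lower order by the vector constraint. Hence
$$\partial_\sigma q_{ab}\simeq0,\quad \partial_\sigma\Gamma_b\simeq0,\quad \partial_\sigma K_{ab}\simeq\mathcal Nq^{cd}\partial_cB_{dab},\quad \partial_\sigma B_{cab}\simeq\mathcal N\partial_cK_{ab}.$$
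This system is symmetric hyperbolic for either sign of $\nu$, so $q_{ab}$ and $K_{ab}$ are unique. The last two equations of (2.3) are then a linear symmetric hyperbolic system. The triad and $\Omega^i_0$ follow by integration in $\sigma$.

Finally, suppose that an exponential exists, while for some $t$ the motion in $M$ exists only for $\sigma<\sigma_*\le1$. By (a), the motion exists for $\sigma$ near $\sigma_*$ in the maximal development $M'$ of the data at $\sigma_*$. By uniqueness, slightly earlier slices in $M$ and $M'$ carry the same data. They are Cauchy surfaces, so an isometry from $M'$ to $M$ matches them [18]. This isometry continues the motion in $M$, a contradiction. ∎

## IV. Harmonic steps and mirrors

Only perpendicular motions change the image of an embedding. Fix a slice $S_*$, identify it with $\Sigma$, and let $\tau$ be Gaussian time from it. Nearby slices are graphs $\tau=u(x)$. Our main task is to prove the following statement, which does not use the field equations.

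**Proposition 2.** *There is an integer $m$, independent of the spacetime and of $S_*$, with the following property. For $u$ near $0$ in $C^\infty(\Sigma)$ there are descriptors $\nu_0,\dots,\nu_{2m}$, depending smoothly on $u$, whose successive perpendicular motions carry $S_*$ onto the graph of $u$. At $u=0$ we have $\nu_0=0$ and $\nu_{2i}=-\nu_{2i-1}$.*

In coordinates $(\sigma,x)$ with zero shift and nonvanishing lapse $\mathcal N$, the equation $\Box\sigma=0$ reads $\partial_\sigma(\sqrt q/\mathcal N)=0$. Perpendicular motions with nowhere vanishing $\nu$ are therefore exactly the motions through the level sets of a solution of $\Box\Theta=0$ with timelike gradient. We call them *harmonic steps*.

### One step is not enough

Take flat $\mathbb R\times T^3$, with one spatial coordinate $x$ of period $2\pi$. Let $S'$ be the slice $x+\tau=\rho(x-\tau)$, where
$$\rho(y)=y+2\pi/k+e^{-k}\sin ky .$$
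It lies in $\tau>0$ and tends smoothly to $\tau=0$ as the integer $k$ grows.

A single perpendicular motion from $\tau=0$ to $S'$ would need $\nu>0$ everywhere. It would give a harmonic function equal to $0$ on $\tau=0$ and to $1$ on $S'$. Its average over the other two directions is $A(x+\tau)-A(x-\tau)$, with $A'$ positive and periodic, and $A(\rho(y))=A(y)+1$. Differentiating along the orbit of $y=0$ gives
$$A'(2\pi)(1+ke^{-k})^k=A'(0),$$
which is impossible.

### The model mirror

In Minkowski space, with radial coordinate $r$, choose a smooth function $b(r)$ equal to $r^2$ for $r\le3$ and to $0$ for $r\ge4$. Solve $\Box\Theta=0$ with $\Theta=0$ and $\partial_\tau\Theta=1-\alpha b$ at $\tau=0$. Fix $\alpha>0$ so small that $|\partial(\Theta-\tau)|\le1/20$ for $|\tau|\le2$. In the region $r+|\tau|\le3$,
$$\Theta=\tau-\alpha(\tau r^2+\tau^3).$$

The level set $\Theta=1$ is our *mirror*. Its height lies strictly between $0.9$ and $1.1$, and its slope is less than $0.1$. It meets the light cone of the origin in a sphere, where its radial slope is
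$$v=\frac{2\alpha\tau r}{1-\alpha(r^2+3\tau^2)}>0 .$$
Let $\Lambda$ be the Lorentz reflection of covectors that reverses the conormal $d\tau-v\,dr$. On this sphere,
$$\Lambda(d\tau-dr)=-\mu\,(d\tau+dr),\qquad \mu=\frac{1-v}{1+v}<1. \tag{4.1}$$
Thus every light ray from the origin is redshifted by the reflection.

### The chain

Let $0<\delta<1$ and $\ell>0$; both will be fixed in Section V. Choose a maximal $\delta\ell/2$-separated set of points $y\in S_*$, and a partition of unity $\chi_y$ supported in the balls of radius $\delta\ell$ about them.

For small $\ell$, volume comparison bounds the number of these points in any ball of radius $13\ell$ by a constant depending only on $\delta$. Greedy coloring therefore divides them into $m=m(\delta)$ families, each $13\ell$-separated. For the $i$th family let $\Theta^{(i)}$ be harmonic, with data
$$\Theta^{(i)}=0,\qquad \partial_\tau\Theta^{(i)}=1-\alpha\sum_{y\in\text{family }i}b\big(\mathrm{dist}(\cdot,y)/\ell\big)\qquad\text{on }S_* .$$
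Rescale all lengths by $1/\ell$. By continuous dependence for the wave equation, $\Theta^{(i)}/\ell$ approaches separated copies of the model in $C^2$ on $|\tau|\le2$, uniformly as $\ell\to0$.

The controls of the chain are $p=(f_0,a_1,\dots,a_{2m})\in C^\infty(\Sigma)^{2m+1}$. The first motion has descriptor $\nu_0=f_0/\sqrt q$ and ends on a slice $S_0$. The remaining motions are the harmonic steps
$$\Box\Theta_j=0,\qquad \Theta_j|_{S_{j-1}}=0,\qquad \partial_\tau\Theta_j|_{S_{j-1}}=a_j,\qquad S_j=\{\Theta_j=(-1)^{j-1}\ell\}. \tag{4.2}$$
Write $S_j$ as the graph of $u_j$, and put $\Phi(p)=u_{2m}$.

The base point $p_*$ is defined by $f_0=0$, $\Theta_{2i-1}=\Theta^{(i)}$, and $\Theta_{2i}=\Theta^{(i)}-\ell$. At $p_*$ the slice goes up to each mirror in turn and comes back, so $\Phi(p_*)=0$. The map $\Phi$ is smooth tame near $p_*$.

### Variations of the chain

The variation $w_j=\delta\Theta_j$ is a wave, meaning $\Box w_j=0$. Varying (4.2) gives
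$$\delta u_{j-1}=-\frac{w_j}{\partial_\tau\Theta_j}\bigg|_{S_{j-1}},\qquad \delta u_j=-\frac{w_j}{\partial_\tau\Theta_j}\bigg|_{S_j},\qquad \delta a_j=\big(\partial_\tau w_j+\delta u_{j-1}\,\partial_\tau^2\Theta_j\big)\big|_{S_{j-1}}. \tag{4.3}$$

For a wave $w$ define normalized Cauchy data $(\varphi,\psi)=-(w,\,n^\mu\partial_\mu w)/\partial_\tau\Theta_j$. Let $L_j$ be the invertible map from these data on $S_{j-1}$ to those on $S_j$. By (4.3), $\varphi$ is the displacement of the slice. Also by (4.3), the choice of $\delta a_j$ lets us change $\psi$ arbitrarily before each step. Put
$$U_j=L_{2m}\cdots L_{j+1},\qquad J(\varphi,\psi)=(\varphi,-\psi),\qquad \pi(\varphi,\psi)=\varphi .$$

Suppose that we want the final displacement $f$. For each point $y$ of the $i$th family, set $j=2i-1$ and add to the data on the mirror $S_j$ the pair
$$(1-J)\,U_j^{-1}(\chi_yf,0).$$
This is allowed because its first component vanishes. Take $\delta f_0=0$, start with zero data, and make no other changes. Equation (4.3) then defines a variation $\mathcal B_pf$ of the controls, and
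$$D\Phi(p)\,\mathcal B_pf=f-E_pf,\qquad E_pf=\sum_y\pi\,U_jJU_j^{-1}(\chi_yf,0). \tag{4.4}$$
The families $\mathcal B_p$ and $E_p$ are smooth tame. The first term in (4.4) is exactly $f$, even away from $p_*$. Each term of the error has been reflected once in a mirror.

## V. The redshift estimate

Let $\|f\|_s=\|(1+\Delta)^{s/2}f\|_{L^2}$, where $\Delta\ge0$ is the Laplacian of $S_*$. Integration by parts shows that $\|f\|_s$ and $\|D^sf\|_{L^2}$ differ by at most $C_s\|f\|_{s-1}$. Let $|p|_k$ be one plus the $C^k$ norm of $p$.

**Lemma 3.** *There is a universal choice of $\delta$ for which the following holds. For sufficiently small $\ell$ there are $\gamma<1$, an integer $d$, and a neighborhood of $p_*$ on which*
$$\|E_pf\|_s\le C\gamma^s\|f\|_s+C_s\big(\|f\|_{s-1}+|p|_{s+d}\|f\|_1\big) \tag{5.1}$$
*for all integers $s\ge2$. The constant $C$ does not depend on $s$.*

*Proof.* It suffices to treat one term of the finite sum (4.4). Use $\tau$ and normal coordinates on $S_*$ centered at $y$, all rescaled by $1/\ell$, and write $x^\mu=(\tau,\mathbf x)$. The waves in this term cross at most $4m$ slabs between consecutive slices. By finite propagation speed they stay in a region $|\tau|\le2$, $|\mathbf x|\le L$, where $L$ depends only on $m$.

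Given $\varepsilon>0$, take $\ell$ small and then $p$ near $p_*$, so that in this region:

- the rescaled metric is $\varepsilon$-close to the Minkowski metric in $C^1$;
- $S_{2m}$ is $\varepsilon$-close to $\tau=0$ in $C^1$;
- the mirror belonging to $y$ is $\varepsilon$-close to the model in $C^1$ for $|\mathbf x|\le3/2$;
- all slices have slope at most $0.1$, and all mirrors have height between $0.9$ and $1.1$.

Constants $C$ may depend on $\ell$ but not on $s$. Constants $c$ depend on none of $s$, $\ell$, $\varepsilon$. We write $\mathcal R$ for any quantity bounded by the last term of (5.1).

*Remainders.* The wave equation is fixed. The controls enter only through the graphs $u_j$ and the factors $\partial_\tau\Theta_j$, which depend tamely on $p$. The usual energy estimates bound the derivatives of order at most $k$ of each wave, in $L^2$ on each slice, by $C_k(\|f\|_k+|p|_{k+d}\|f\|_1)$.

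Restrict $p$ to a set on which $|p|_{d+1}$ is bounded. Interpolation gives
$$|p|_{i+d}\|f\|_{s-i}\le C_s\big(\|f\|_{s-1}+|p|_{s+d}\|f\|_1\big),\qquad |p|_{i+d}|p|_{s-i+d}\le C_s|p|_{s+d}$$
for $1\le i\le s-1$. Thus, in the Leibniz expansions below, every term in which a wave is differentiated at most $s-1$ times is an $\mathcal R$. We need only follow the tensor $\partial^sw$.

*Weights.* Put $\mu_1=(1+\mu)/2$ and choose $0<\theta<1$ with $\mu_1(1+2\theta^2)<1$. Define quadratic forms on covectors by
$$h_0(k)=\theta^2k_0^2+|\mathbf k|^2,\qquad h(k)=h_0(k)+\kappa^2Q_x(k),$$
$$Q_x(k)=\sum_{\mu<\nu}(x_\mu k_\nu-x_\nu k_\mu)^2+(x^\mu k_\mu)^2 .$$
We claim that $\kappa$ can be chosen, independently of $L$, so that for small $\varepsilon$
$$h_0(\Lambda k)\le\mu_1^2\,h(k) \tag{5.2}$$
at all points of the mirror in our region and for all covectors $k$.

For nonzero $x$ and $k$, the form $Q_x(k)$ vanishes only when $x$ is null and $k_\mu$ is proportional to $x_\mu$. On the model mirror, (4.1) then gives $h_0(\Lambda k)=\mu^2h_0(k)<\mu_1^2h_0(k)$. By compactness, a large $\kappa$ makes (5.2) strict for all unit $k$ and $|\mathbf x|\le3/2$. The inequality survives small perturbations.

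For $|\mathbf x|\ge3/2$, the point $x$ lies in the closed spacelike cone $|\tau|\le\frac{11}{15}|\mathbf x|$. There $Q_x(k)\ge c_0|k|^2$ by homogeneity, with a universal $c_0>0$, while $\Lambda$ is uniformly bounded. Increasing $\kappa$ proves the claim.

Now choose $\delta$ so small that
$$h\le(1+2\theta^2)\,h_0\qquad\text{for }|\mathbf x|\le\delta,\ |\tau|\le\delta . \tag{5.3}$$
The numbers $\theta$, $\kappa$, $\delta$, $m$, and $L$ are now fixed and universal. We take $\varepsilon\le\delta$.

Let $e_h(w,S)$ be the $L^2(S)$ norm of $\partial^sw$, measured with the Euclidean metric in one slot and with $h$ in the other $s-1$ slots. Define $e_0(w,S)$ in the same way with $h_0$.

*Slabs.* We have $h(k)=\sum_Z(Z^\mu k_\mu)^2$, where $Z$ runs through
$$\theta\partial_\tau,\qquad \partial_a,\qquad \kappa(x_\mu\partial_\nu-x_\nu\partial_\mu),\qquad \kappa x^\mu\partial_\mu .$$
Hence $e_h$ differs by $\mathcal R$ from the $L^2$ norm of the collection $(\partial Z^{\mathbf i}w)$, where $\mathbf i$ ranges over all ordered words of length $s-1$.

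Each $Z$ commutes with the flat wave operator up to a constant multiple of that operator. Therefore $[\Box,Z]$ is the sum of a constant multiple of $\Box$, a second-order operator with coefficients at most $c\varepsilon$, and a first-order operator.

Commute $\Box$ through a word. Since $\Box w=0$, the only terms with $s$ derivatives of $w$ are the $s-1$ terms in which one letter is replaced by this small second-order operator. The translations are among the $Z$, so on any intermediate slice
$$\big\|(\Box Z^{\mathbf i}w)_{\mathbf i}\big\|_{L^2}\le c\,\varepsilon s\,\big\|(\partial Z^{\mathbf i}w)_{\mathbf i}\big\|_{L^2}+\mathcal R .$$
Apply the basic energy inequality on the graphs that interpolate linearly between consecutive slices $S$ and $S'$. Gronwall's inequality gives, in either direction,
$$e_h(w,S')\le Ce^{c\varepsilon s}\,e_h(w,S)+\mathcal R . \tag{5.4}$$
Using only the translations gives the same estimate for $e_0$.

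*Junctions.* On a slice $S$, the wave equation makes $\partial^sw$ trace-free with respect to $g$, up to $\mathcal R$. A symmetric trace-free tensor is determined by its purely tangential components and its components with one normal slot, since two normal slots can be replaced by a tangential trace. Up to $\mathcal R$, these components are the highest tangential derivatives of the two Cauchy data.

This has two consequences. First, passing from one slab to the next multiplies both Cauchy data by a smooth function. It therefore multiplies $\partial^sw$ by that function, up to $\mathcal R$. This costs a factor $C$ in $e_h$ or $e_0$.

Second, $J$ reverses the components with one normal slot and preserves the tangential components and the trace condition. The reflected wave $w'$ therefore has $\partial^sw'=\Lambda^{\otimes s}\partial^sw$, up to $\mathcal R$. By (5.2),
$$e_0(w',S_j)\le C\mu_1^s\,e_h(w,S_j)+\mathcal R . \tag{5.5}$$

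*Ends.* The first wave starts on $S_{2m}$ with normalized data $(\chi_yf,0)$. Work in an orthonormal frame adapted to this slice, which is within $c\varepsilon$ of the coordinate frame.

A tangential trace increases a squared norm by at most a factor $3$. A block of $\partial^sw$ with $i$ normal slots thus has squared norm at most $3^{i/2}$ times that of the data blocks, up to lower-order terms. Summing with the weights of $h_0$ gives the factor
$$\sum_i\binom{s-1}{i}\theta^{2i}3^{i/2}\le(1+2\theta^2)^s .$$
Together with (5.3), this yields
$$e_h(w,S_{2m})\le C(1+2\theta^2)^se^{c\varepsilon s}\,\ell^s\|f\|_s+\mathcal R . \tag{5.6}$$

At the other end, let $f_y$ be the term of $E_pf$ under consideration and $w''$ the last wave. Restricting $\partial^sw''$ to tangential slots gives
$$\ell^s\|f_y\|_s\le Ce^{c\varepsilon s}\,e_0(w'',S_{2m})+\mathcal R . \tag{5.7}$$

Now start with (5.6), follow $e_h$ through $U_j^{-1}$, apply (5.5), follow $e_0$ through $U_j$, and finish with (5.7). There are at most $4m$ slabs, so (5.1) holds with
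$$\gamma=\mu_1(1+2\theta^2)\,e^{c\varepsilon}.$$
This is less than one when $\varepsilon$ is small. ∎

## VI. Complete gauge transformations

### Proof of Proposition 2

Lemma 3 controls high frequencies. For the low frequencies we use the first motion of the chain.

Let $\mathcal B^0_pf$ be the variation with $\delta f_0=f$, with $\psi=0$ on $S_0$, and with no later changes of $\psi$. Put $M_p=D\Phi(p)\mathcal B^0_p$. At $p_*$ we have $\delta u_0=f$ and $L_{2i}L_{2i-1}=1$. Hence $M_{p_*}=1$.

Let $\Pi$ be the spectral projection onto $(1+\Delta)^{1/2}\le\omega$. It has finite rank. By (4.4),
$$D\Phi(p)\big[\mathcal B^0_p\Pi+\mathcal B_p(1-\Pi)\big]=1-Y_p,\qquad Y_p=(1-M_p)\Pi+E_p(1-\Pi). \tag{6.1}$$
We make three choices in order.

1. Choose $s_0\ge2$ with $C\gamma^{s_0}\le1/8$, and shrink the neighborhood so that $|p|_{s_0+d}$ is bounded.
2. Choose $\omega$ so large that $\|E_p(1-\Pi)f\|_{s_0}\le\frac14\|f\|_{s_0}$. This is possible by (5.1), since $\|(1-\Pi)f\|_{s_0-1}\le\omega^{-1}\|f\|_{s_0}$.
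3. Shrink the neighborhood again so that $\|(1-M_p)\Pi f\|_{s_0}\le\frac14\|f\|_{s_0}$. This is possible because $\Pi$ has finite rank.

Then $\|Y_pf\|_{s_0}\le\frac12\|f\|_{s_0}$. For $s>s_0$, after enlarging $d$ if necessary,
$$\|Y_pf\|_s\le\tfrac12\|f\|_s+C_s\big(\|f\|_{s-1}+|p|_{s+d}\|f\|_{s_0}\big).$$

Put $z_s=\sum_{k\ge0}\|Y_p^kf\|_s$. Then $z_{s_0}\le2\|f\|_{s_0}$. Applying the last inequality to partial sums gives
$$z_s\le2\|f\|_s+2C_s\big(z_{s-1}+2|p|_{s+d}\|f\|_{s_0}\big).$$
By induction, $z_s\le C'_s(\|f\|_s+|p|_{s+d}\|f\|_{s_0})$ for every $s\ge s_0$.

The Neumann series therefore inverts $1-Y_p$ on $C^\infty(\Sigma)$, with tame estimates on one fixed neighborhood of $p_*$. The inverse is continuous in $p$ by the resolvent identity, and so it is smooth tame by (H1).

Equation (6.1) now provides a smooth tame right inverse of $D\Phi(p)$ throughout this neighborhood. By (H2), $\Phi$ has a smooth local right inverse taking $0$ to $p_*$. The descriptors $\nu_j$ are the densitized lapses of the resulting steps. At $p_*$ each descending step retraces the preceding ascent, so $\nu_{2i}=-\nu_{2i-1}$. ∎

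### Spatial coordinates and triads

We use Theorem 1 of Haller, Rybicki, and Teichmann [17]. On a closed manifold of dimension at least two there are vector fields $\beta_1,\dots,\beta_4$ such that every diffeomorphism $\phi$ near the identity can be written as
$$\phi=[\phi_1,\exp\beta_1]\circ\cdots\circ[\phi_4,\exp\beta_4].$$
The $\phi_i$ depend smoothly on $\phi$ and equal the identity when $\phi$ does. Since $[\phi_i,\exp\beta_i]=\exp(\phi_{i*}\beta_i)\circ\exp(-\beta_i)$, this is a product of eight exponentials.

Fix $F_*\in\mathcal F$, and let $F$ be close to it. Proposition 2 moves $F_*$ onto the hypersurface of $F$ in $2m+1$ motions. The two embeddings then differ by a diffeomorphism near the identity, which eight spatial motions remove. The triads then differ by a rotation near the identity, which is one exponential.

We obtain a sequence $W(F)$ of $2m+10$ motions taking $F_*$ to $F$, with descriptors smooth in $F$. In $W(F_*)$ the first and last descriptors vanish, and the others cancel in adjacent pairs.

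Let $W_\varrho(F)$ be this sequence with every descriptor multiplied by $\varrho\in[0,1]$. Because of the pairwise cancellation, $W_\varrho(F_*)^{-1}$ is defined on $F_*$ for every $\varrho$. By Lemma 1 and compactness, $F_*$ has a neighborhood $\mathcal U$ such that $W_\varrho(F)^{-1}$ is defined on $F$ for all $F\in\mathcal U$ and all $\varrho$.

### Trajectories

**Theorem.** *Let $F_t$, $t\in I$, be a smooth family of framed slices in a maximal globally hyperbolic vacuum spacetime with closed, connected, orientable Cauchy surface.*

*(a) A trajectory can be reached from that of $F_t$ by a finite product of exponentials of $G_S$, $G_V$, and $G_R$, with smooth field-independent descriptors, if and only if it is induced by a family $F'_t$ in the same connected component of $\mathcal F$.*

*(b) If $F'_t$ is sufficiently close to $F_t$ in $C^\infty$, then $8m+40$ exponentials suffice. The integer $m$ depends neither on the solution nor on $\Sigma$ or $I$.*

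*Proof.* Necessity in (a) is Lemma 1(b).

For sufficiency, first suppose that the two families differ only on a compact subset of a relatively open interval $I'\subset I$, over which both lie in one neighborhood $\mathcal U$. Choose a cutoff $\varrho(t)$, supported in $I'$ and equal to one on that subset. At each $t\in I'$ apply
$$W_{\varrho(t)}(F'_t)\;W_{\varrho(t)}(F_t)^{-1}. \tag{6.2}$$
Where $\varrho=1$, this takes $F_t$ to $F_*$ and then to $F'_t$. Elsewhere $F'_t=F_t$, and the second half retraces the first.

The descriptors extend by zero to smooth fields on $I\times\Sigma$. By Lemma 1, (6.2) is a product of $4m+20$ exponentials. It gives the required trajectory, including its $\underline N$, $N^a$, and $\Omega^i_0$. Disjoint intervals can be treated simultaneously with the same number of factors.

In general, two families in the same component are joined by a smooth homotopy $F_t^\varsigma$, since $I$ is contractible. By compactness, divide the range of $\varsigma$ into finitely many pieces $[\varsigma_0,\varsigma_1]$ with the following property. The interval $I$ is covered by intervals $I_k$, of which only consecutive ones overlap, such that the homotopy maps each $I_k\times[\varsigma_0,\varsigma_1]$ into a single neighborhood $\mathcal U$.

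Take a partition of unity subordinate to the $I_k$, and let $\vartheta(t)$ be the sum of its even members. Put
$$F''_t=F_t^{\,\varsigma_0+\vartheta(t)(\varsigma_1-\varsigma_0)}.$$
The passage from $F_t^{\varsigma_0}$ to $F''_t$ is supported in the disjoint even intervals. The passage from $F''_t$ to $F_t^{\varsigma_1}$ is supported in the disjoint odd intervals. Each piece therefore costs $8m+40$ exponentials, which proves (a). For nearby families a single piece suffices, which proves (b). ∎

The component condition places no restriction on the hypersurfaces. Any two spacelike Cauchy surfaces are zero sets of Cauchy temporal functions [20], and the zero sets of the convex combinations of these functions join them. Only spatial diffeomorphisms and triad rotations that are disconnected from the identity can be missed.

## VII. Conclusions

The generators of [5] exponentiate on solutions, and finite products of their exponentials realize every change of slicing, spatial coordinates, and triad that is connected to the identity. The statement is exact and holds in the smooth category, on the phase space that includes the gauge variables. It requires no genericity assumption, symmetry, or special foliation. In particular, a function of trajectories that is invariant under each exponential is invariant under all these finite transformations, with no continuity assumption on the function.

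The result has limits. Like that of [5], it is an on-shell statement. Space and the time interval are compact. The intermediate trajectories in (6.2) are regular solutions of the canonical equations, but their lapse may vanish or change sign. The universal number of factors is large, and we have not tried to reduce it. The example in Section IV shows only that one perpendicular motion cannot reach every nearby slice.

Proposition 2 holds in any smooth spacetime with a compact spacelike slice, so it is also available when matter is present or Ashtekar variables are used. Two questions remain open here: the smallest number of harmonic steps, and whether perpendicular exponentials alone already generate the spatial diffeomorphisms and triad rotations.

## References

[1] P. G. Bergmann and A. Komar, Int. J. Theor. Phys. **5**, 15 (1972).

[2] C. Teitelboim, Ann. Phys. (N.Y.) **79**, 542 (1973).

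[3] J. Lee and R. M. Wald, J. Math. Phys. **31**, 725 (1990).

[4] J. M. Pons, D. C. Salisbury, and L. C. Shepley, Phys. Rev. D **55**, 658 (1997).

[5] J. M. Pons, D. C. Salisbury, and L. C. Shepley, "The gauge group in the real triad formulation of general relativity," gr-qc/9912087.

[6] J. Flinckman and D. Blixt, "Canonical vielbeins for general relativity: D+1 decomposition and constraint analysis," arXiv:2602.18491.

[7] J. M. Pons, D. C. Salisbury, and K. A. Sundermeyer, "Observables in classical canonical gravity: folklore demystified," arXiv:1001.2726.

[8] C. Blohmann, M. C. B. Fernandes, and A. Weinstein, "Groupoid symmetry and constraints in general relativity," arXiv:1003.2857.

[9] T. Thiemann, "Exact quantisation of $U(1)^3$ quantum gravity via exponentiation of the hypersurface deformation algebroid," arXiv:2207.08302.

[10] M. Bordemann and J. Hoppe, "Diffeomorphism invariant integrable field theories and hypersurface motions in Riemannian manifolds," hep-th/9512001.

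[11] A. Anderson and J. W. York, Phys. Rev. Lett. **82**, 4384 (1999).

[12] D. G. Bourgin and R. Duffin, Bull. Amer. Math. Soc. **45**, 851 (1939).

[13] F. Gonzalez, T. Kakehi, J. Christensen, and J. Wang, "The snapshot problem for the wave equation," arXiv:2308.12208.

[14] J. N. Mather, Comment. Math. Helv. **49**, 512 (1974); D. B. A. Epstein, Comment. Math. Helv. **59**, 111 (1984).

[15] S. Klainerman, Commun. Pure Appl. Math. **38**, 321 (1985).

[16] R. S. Hamilton, Bull. Amer. Math. Soc. **7**, 65 (1982).

[17] S. Haller, T. Rybicki, and J. Teichmann, "Smooth perfectness for the group of diffeomorphisms," math/0409605.

[18] Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. **14**, 329 (1969).

[19] R. Budic, J. Isenberg, L. Lindblom, and P. B. Yasskin, Commun. Math. Phys. **61**, 87 (1978).

[20] A. N. Bernal and M. Sánchez, Lett. Math. Phys. **77**, 183 (2006).
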